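\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ba}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\bc}{\bar c}
\newcommand{\bd}{\bar d}
\newcommand{\be}{\bar e}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Degrees of Categoricity on an Optimal Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Csima and Harrison-Trainor proved that, on a cone, a structure of Scott rank $\alpha$ has a $\Delta^0_\alpha$-complete strong degree of categoricity. We determine how many jumps are needed to reach this cone. For a computable structure of computable rank $\alpha$, the theorem holds above $\mathbf 0^{(\alpha+1)}$ if $\alpha$ is finite, and above $\mathbf 0^{(\omega^\delta)}$ if $\alpha$ is infinite and $\omega^\delta\le\alpha<\omega^{\delta+1}$. For every $\alpha$, no smaller number of jumps suffices. The proof rests on a metatheorem which does not require the structure to be friendly. We also show that, on a cone, the least degrees of isomorphisms between a structure and its copies are exactly the iterated c.e.\ degrees of length given by the Scott rank, and we find the least base for this cone.
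\end{abstract}

\maketitle

\section{Introduction}

This paper is about the oracles relative to which the difficulty of computing isomorphisms between copies of a structure is governed by its Scott rank. The main result gives, for each computable rank, the first iterate of the jump above which this always happens.

We follow the conventions of \cite{AshKnight}. In particular, $\Delta^0_\eta(D)$ denotes $D^{(\eta-1)}$ for finite $\eta\geq1$ and $D^{(\eta)}$ for infinite $\eta$, and the $\Sigma^0_\eta(D)$ sets are those c.e.\ in it. If $\eta=\lambda+n$ with $\lambda$ zero or a limit, then $2\eta=\lambda+2n$.

\begin{definition}
A structure $\A$ has \emph{degree of categoricity $\mathbf c$ relative to $\mathbf d$} if $\mathbf c$ is the least degree above $\mathbf d$ which computes an isomorphism between any two $\mathbf d$-computable copies of $\A$. It is a \emph{strong} degree of categoricity if there are two such copies for which every isomorphism $g$ satisfies $g\oplus\mathbf d\ge_T\mathbf c$.
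\end{definition}

Degrees of categoricity were introduced by Fokina, Kalimullin and R.~Miller \cite{FKM}. Relative to $\mathbf 0$ they are very varied. They are all hyperarithmetic \cite{CFS}, but they include every $\Delta^0_2$ degree \cite{CN} and every degree above $\mathbf 0''$ which is least among the degrees of paths through a computable tree \cite{CR}. On a cone this variety disappears.

\begin{definition}[see \cite{MonSR}]
The (parametrized) \emph{Scott rank} of $\A$ is the least $\alpha\ge1$ such that, for some tuple $\bc$, every automorphism orbit of $(\A,\bc)$ is definable by an infinitary $\Sigma_\alpha$ formula.
\end{definition}

Csima and Harrison-Trainor \cite[Theorem 1.5]{CHT} proved that if $\A$ has Scott rank $\alpha$, then for all $\mathbf d$ in some cone, $\A$ has strong degree of categoricity $\Delta^0_\alpha(\mathbf d)$ relative to $\mathbf d$. The base of their cone decides the orbits of $\A$ and makes $\A$ \emph{friendly}, that is, it enumerates the back-and-forth relations. For a computable structure this can require $\Delta^0_{2\alpha+1}$, which for rank $n$ is $\mathbf 0^{(2n)}$.

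The gap between $\alpha$ and $2\alpha$ has recently been studied closely. Chen, Gonzalez and Harrison-Trainor \cite{CGHT} showed that the $\alpha$th back-and-forth relation is $\mathbf\Pi^0_{2\alpha}$-complete. Franklin, Rossegger and Turetsky \cite{FRT} showed that $\Delta^0_{2\alpha+1}$ is exactly the oracle needed to compute isomorphisms between the computable copies of all structures of rank $\alpha$. Harrison-Trainor \cite{HTunf}, at finite levels, and Andrews, Gonzalez and Zhu \cite{AGZ}, in general, found the number of jumps needed to compute a $\Pi_{\alpha+1}$ Scott sentence for a computable structure which has one. It is
\[
\mu(\alpha)=\begin{cases}\alpha+1&\text{if $\alpha$ is finite,}\\
\omega^\delta&\text{if $\alpha$ is infinite and }\omega^\delta\le\alpha<\omega^{\delta+1}.\end{cases}
\]
These are upper bounds, together with examples attaining them. The theorem of Csima and Harrison-Trainor also asserts a lower bound for \emph{every} structure of rank $\alpha$, and it is the lower bound which uses friendliness. We show that $\mu(\alpha)$ jumps suffice for the whole theorem.

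\begin{theorem}\label{thm:main}
Let $\A$ be a computable structure of computable Scott rank $\alpha$. For every $\mathbf d\ge\mathbf 0^{(\mu(\alpha))}$, $\A$ has strong degree of categoricity $\Delta^0_\alpha(\mathbf d)$ relative to $\mathbf d$.
\end{theorem}

Thus the base drops from $\mathbf 0^{(2n)}$ to $\mathbf 0^{(n+1)}$ for rank $n$, and the single base $\mathbf 0^{(\omega)}$ serves for all ranks below $\omega^2$.

Our second result strengthens the conclusion. The degree of categoricity describes the hardest copy of $\A$; we describe all copies. If $\B$ is a $\mathbf d$-computable copy of $\A$, its \emph{degree of isomorphism relative to $\mathbf d$} is the least degree above $\mathbf d$ computing an isomorphism between $\A$ and $\B$, if there is one.

\begin{definition}\label{def:tower}
Given sets $D$ and $(C_\xi)_{1\le\xi<\alpha}$, put $X_\xi=D\oplus\bigoplus_{1\le\zeta<\xi}C_\zeta$ for $\xi\le\alpha$. The sets form an \emph{$\alpha$-tower over $D$} if $C_\xi$ is c.e.\ in $X_\xi$, uniformly in $\xi$. The \emph{degree} of the tower is that of $X_\alpha$.
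\end{definition}

These are the REA sets of Jockusch and Shore \cite{JSh}. For example, the degrees of $(n+1)$-towers over $D$ are the degrees $n$-REA in $D$. The \emph{jump tower}, given by $C_\xi=X_\xi'$, has $X_\xi\equiv_T\Delta^0_\xi(D)$ for $\xi\geq 1$.

\begin{theorem}\label{thm:tower}
Let $\A$ be a computable structure of computable Scott rank $\alpha$, and let $D\ge_T\Delta^0_{2\alpha+1}$ have degree $\mathbf d$. Then, relative to $\mathbf d$:
\begin{enumerate}
\item every $\mathbf d$-computable copy of $\A$ has a degree of isomorphism, and
\item the degrees of isomorphism of these copies are exactly the degrees of $\alpha$-towers over $D$.
\end{enumerate}
\end{theorem}

So on a cone this set of degrees depends on nothing but the Scott rank. Part (1), on a cone, is \cite[Theorem 1.7]{CHT}. That paper also realizes the greatest degree in (2) and, when $\alpha\ge2$, the degrees c.e.\ in and above $\mathbf d$. For degrees of relations, towers appear as the $\alpha$-tables of Ash and Knight \cite{AKposs}. Knight \cite{Knight} gave a metatheorem for coding families of sets into relations and used it to realize all $2$-REA degrees in copies of $\omega^2$; see also \cite{HTcone}.

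Both bases are optimal, for every rank.

\begin{theorem}\label{thm:sharp}
For every computable $\alpha\ge1$ there is a computable structure $\A$ of Scott rank $\alpha$ such that:
\begin{enumerate}
\item for each $\gamma<\mu(\alpha)$, $\A$ has no degree of categoricity relative to $\mathbf 0^{(\gamma)}$;
\item if conclusion (1) of Theorem \ref{thm:tower} holds for all $\mathbf d\ge\mathbf e$, then $\mathbf e$ computes $\Delta^0_{2\alpha+1}$.
\end{enumerate}
\end{theorem}

The base in Theorem \ref{thm:tower} is therefore least among all Turing degrees. The base in Theorem \ref{thm:main} is least among the iterates of the jump; we do not classify the other possible bases. All proofs relativize, and so apply to an arbitrary countable structure over any oracle which computes the structure and its rank.

Section \ref{sec:prelim} collects what we need about back-and-forth relations and towers. Section \ref{sec:upper} proves the upper bounds. The central part of the paper is the metatheorem of Section \ref{sec:meta}, from which Theorems \ref{thm:main} and \ref{thm:tower} are derived in Section \ref{sec:proof}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

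\section{Free Tuples and Adequate Towers}\label{sec:prelim}

The theorems are trivial for finite structures, so we take $\A$ to have domain $\omega$. We may assume that its language is relational. We fix a computable presentation of a large enough ordinal, in which the successor function and the set of limits are computable, and identify ordinals with its elements.

\begin{definition}
Let $\ba\in\A$ and $\bb\in\B$ have the same length. Put $\ba\le_0\bb$ if they satisfy the same atomic formulas in equality and the first $k$ relation symbols, where $k$ is the number of distinct entries of $\ba$. For $\xi\ge1$, put $\ba\le_\xi\bb$ if for all $\beta<\xi$ and $\bd\in\B$ there is $\be\in\A$ with $\bb\bd\le_\beta\ba\be$. We write $\equiv_\xi$ for the conjunction of $\le_\xi$ and $\ge_\xi$.
\end{definition}

We use the following standard facts; see \cite[Chapter 15]{AshKnight}. Each $\le_\xi$ is a preorder, and is preserved by permuting, repeating or deleting corresponding entries. If $\ba\le_\xi\bb$ and $\beta<\xi$, then $\ba\equiv_\beta\bb$. For $\xi\ge1$, Karp's theorem says that $\ba\le_\xi\bb$ if and only if every $\Pi_\xi$ formula true of $\ba$ is true of $\bb$. On $D$-computable structures $\le_0$ is $D$-computable and, by counting quantifiers, $\le_\xi$ is uniformly $\Pi^0_{2\xi}(D)$.

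\begin{definition}
A tuple $\ba$ is \emph{$\xi$-free over $\bc$} in $\A$ if for all $\bb$ and $\beta<\xi$ there are $\ba',\bb'$ with $\bc\ba\bb\le_\beta\bc\ba'\bb'$ and $\bc\ba\nleq_\xi\bc\ba'$. A pair $(\bb,\beta)$ for which this fails is a \emph{witness} for $\ba$.
\end{definition}

In a computable structure, $\xi$-freeness is uniformly $\Pi^0_{2\xi+1}$. The next lemma is due to Ash and Montalb\'an \cite{Ash,MonSR}. We include the proof because the direction of $\nleq_\xi$ matters later.

\begin{lemma}\label{lem:free}
Let $\xi\ge1$. The orbits of $(\A,\bc)$ are all $\Sigma_\xi$-definable if and only if no tuple is $\xi$-free over $\bc$. In that case $\bc\ba\le_\xi\bc\ba'$ holds exactly when $\ba$ and $\ba'$ are automorphic over $\bc$.
\end{lemma}

\begin{proof}
Suppose the orbit of $\ba$ is $\Sigma_\xi$-definable. Take a disjunct $\exists\bar y\,\psi$ true of $\ba$, where $\psi$ is $\Pi_\beta$ and $\beta<\xi$, and take $\bb$ with $\psi(\bc,\ba,\bb)$. If $\beta=0$, lengthen $\bb$ until $\le_0$ covers the symbols of $\psi$. Then $(\bb,\beta)$ is a witness for $\ba$.

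Conversely, suppose every tuple has a witness. Let $\bc\ba'\le_\xi\bc\ba$, let $\bar x$ be any tuple, and let $(\bb,\beta)$ be a witness for $\ba\bar x$. There are $\bar x',\bb'$ with $\bc\ba\bar x\bb\le_\beta\bc\ba'\bar x'\bb'$, and hence $\bc\ba\bar x\le_\xi\bc\ba'\bar x'$. So over $\bc$ the relation $\le_\xi$ is symmetric (take $\bar x$ empty) and has the back-and-forth property. It is therefore the orbit relation. If $(\bb,\beta)$ is a witness for $\ba$, the orbit of $\ba$ is defined by $\exists\bar y\,(\bc\ba\bb\le_\beta\bc\bar x\bar y)$. The matrix is $\Pi_\beta$-definable in $\A$: this is clear for $\beta=0$, and otherwise Karp's theorem gives one conjunct to exclude each tuple which fails it.
\end{proof}

In place of friendliness we ask only that each back-and-forth relation become available at a suitable height of a tower. Note that $X_0\equiv_TX_1\equiv_TD$.

\begin{definition}
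An $\alpha$-tower is \emph{adequate} if there is a computable map $\xi\mapsto\xi^-<\xi$, for $1\le\xi<\alpha$, such that:
\begin{enumerate}
\item[(T1)] $X_{\xi^-}$ computes $\Delta^0_{2\xi+1}$, uniformly for $1\le\xi<\alpha$;
\item[(T2)] $X_\xi$ computes $\Delta^0_{2\xi+2}$, uniformly for $1\le\xi<\alpha$;
\item[(T3)] $X_\alpha$ computes $\Delta^0_{2\alpha+1}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:adequate}
If $D\ge_T\Delta^0_{2\alpha+1}$, then every $\alpha$-tower over $D$ is adequate. If $D\ge_T\emptyset^{(\mu(\alpha))}$, then the jump tower of length $\alpha$ over $D$ is adequate.
\end{lemma}

\begin{proof}
For the first statement take $\xi^-=0$. For the second, suppose first that $\alpha=n$ is finite. Then $X_\xi\ge_T\emptyset^{(n+\xi)}$ for all $\xi\le n$. With $\xi^-=\xi-1$, the three conditions follow from $n+\xi-1\ge2\xi$ and $n+\xi\ge2\xi+1$ for $\xi<n$, and from $X_n\ge_T\emptyset^{(2n)}$.

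Now let $\alpha$ be infinite and write $\mu=\mu(\alpha)$. There are only finitely many $k$ with $\mu k\le\alpha$, and for each of them $X_{\mu k}\equiv_TD^{(\mu k)}$ computes $\emptyset^{(\mu(k+1))}$. If $\xi<\mu(k+1)$ then $2\xi+2<\mu(k+1)$, as the latter is a limit. This gives (T3). It also gives (T1) and (T2), uniformly, for $\mu k<\xi<\mu(k+1)$ with $\xi^-=\mu k$. For each of the finitely many remaining $\xi=\mu(k+1)$, let $\xi^-=\mu k+3$. Then $X_{\xi^-}$ computes $X_{\mu k}''$, and so computes $\emptyset^{(\xi+2)}=\Delta^0_{2\xi+2}$.
\end{proof}

\section{Isomorphisms of Least Degree}\label{sec:upper}

An example shows how towers arise.

\begin{example}
The isomorphism from the standard copy of $(\omega^2,<)$ to another computable copy is Turing equivalent to the join of three relations on that copy: adjacency, the set of points with no immediate predecessor, and adjacency among those points. Each is co-c.e.\ in the ones before it.
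\end{example}

In general this role is played by the relations
\[
R_\xi=\{(\ba,\bb):\ba\in\A,\ \bb\in\B,\ \ba\le_\xi\bb\},\qquad R_{<\xi}=\bigoplus_{\beta<\xi}R_\beta .
\]
The following estimates are close to the upper bounds in \cite{CHT,HTunf,AGZ}.

\begin{lemma}\label{lem:upper}
Let $\A$ be computable, of computable Scott rank $\alpha$, and let $\B\cong\A$.
\begin{enumerate}
\item For $1\le\xi\le\alpha$, $R_\xi$ is co-c.e.\ in $R_{<\xi}\oplus\Delta^0_{2\xi}$, uniformly in $\xi$.
\item $R_{<\alpha}\oplus\Delta^0_{2\alpha+1}$ computes an isomorphism between $\A$ and $\B$.
\item For every such isomorphism $g$, $g\oplus\Delta^0_{2\alpha}$ computes $R_{<\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We claim that $(\ba,\bb)\notin R_\xi$ if and only if there are $\beta<\xi$, $\bd\in\B$ and $\bar u\in\A$ such that
\[
(\bar u,\bb\bd)\in R_\beta\quad\text{and no $\be\in\A$ satisfies $\bar u\le_\beta\ba\be$.}
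\]
If $\beta$ and $\bd$ show that $\ba\nleq_\xi\bb$, take for $\bar u$ the image of $\bb\bd$ under an isomorphism. If $\ba\le_\xi\bb$ and $\bar u\le_\beta\bb\bd$, then $\bar u\le_\beta\bb\bd\le_\beta\ba\be$ for some $\be$. This proves the claim. The second displayed condition concerns $\A$ alone and is $\Pi^0_{2\beta+1}$, so $\Delta^0_{2\xi}$ decides it.

(2) By Lemma \ref{lem:free}, fix $\bc$ over which no tuple is $\alpha$-free, and let $\bc^*$ be its image under some isomorphism onto $\B$. Being a witness is a $\Pi^0_{2\alpha}$ condition, so given $\ba$ our oracle finds a witness $(\bb,\beta)$ for it. By Lemma \ref{lem:free}, $(\A,\bc\ba)\cong(\B,\bc^*\bar x)$ if and only if $(\bc\ba\bb,\bc^*\bar x\bar y)\in R_\beta$ for some $\bar y$. The oracle thus enumerates these pairs $(\ba,\bar x)$, and builds an isomorphism by going back and forth.

(3) Use $g$ to transfer each question to $\A$.
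\end{proof}

\section{A Metatheorem Without Friendliness}\label{sec:meta}

Throughout this section $\A$ is a computable structure of Scott rank at least $\alpha$, and we fix an adequate $\alpha$-tower over $D$. By Lemma \ref{lem:free}, for $1\le\xi<\alpha$ there is a $\xi$-free tuple over every tuple.

We will convert a construction using $X_\alpha$ into one using $D$, removing one set $C_\xi$ at a time and coding it as we do so. This is a worker argument in the sense of Harrington. The language of games is suggested by Montalb\'an's game metatheorem \cite{MonGame}, and the use of free tuples to record which guesses are correct comes from \cite[Section 6]{CHT}. Gonzalez, Harrison-Trainor and Knight \cite{GHTK} have a worker argument in which each worker knows only the back-and-forth relations up to its own level; theirs has finitely many levels and uses symmetric relations.

The obstacle is the following. After acting on a wrong guess about $C_\xi$, we are left with extra elements which must be accommodated. If we show them to the next worker up, then we are asking it a new question, on which we may guess wrongly again, and this can continue forever. We therefore keep them hidden until that worker asks for more elements. Two kinds of move make this possible, each being carried out one level down by a move of the other kind.

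\subsection{Moves and strategies}

A \emph{position} is a finite tuple of distinct elements of $\A$. We write $p\subseteq r$ if $p$ is an initial segment of $r$. When $r$ is longer than $p$, or is an infinite sequence, $p\le_\xi r$ means $p\le_\xi r\res|p|$. By the definition of $\le_\xi$, for positions $p$ and $r$,
\begin{equation}\label{eq:back}
\text{if $p\le_\xi r$ and $\beta<\xi$, then $r\le_\beta r'$ for some $r'\supseteq p$ of length $|r|$.}
\end{equation}

\begin{definition}
Let $1\le\gamma\le\alpha$. There are three kinds of \emph{$\gamma$-move} at a position $p$.
\begin{enumerate}
\item An \emph{exchange} names a position $p'$ of length $|p|$. It is \emph{legal} if $p\equiv_\beta p'$ for all $\beta<\gamma$. Its only \emph{reply} is $p'$.
\item A \emph{request} names a \emph{level} $\zeta<\gamma$ and an index for an $X_\zeta$-c.e.\ set $U$ of positions of length $|p|$. It is legal if for all $\beta<\gamma$ and all positions $r\supseteq p$ there is $r'$ of length $|r|$ with $r\le_\beta r'$ and $r'\res|p|\in U$. Its replies are the members of $U$.
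\item An \emph{extension} names a finite set $F\subseteq\A$. It is always legal. Its replies are the positions $p'\supseteq p$ in which every element of $F$ occurs.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{$\gamma$-strategy} consists of an initial position $p_0$ and an index for a partial $X_\gamma$-computable function $S$ on finite sequences of positions. A \emph{run} of $S$ is a finite or infinite sequence $(p_0,p_1,\dots)$ in which each $p_{i+1}$ is a reply to $S(p_0,\dots,p_i)$, the latter being a legal $\gamma$-move at $p_i$. The strategy is \emph{$n$-sound} if $S(p_0,\dots,p_m)$ is defined and is a legal $\gamma$-move at $p_m$ for every run $(p_0,\dots,p_m)$ with $m<n$. It is \emph{sound} if it is $n$-sound for all $n$.
\end{definition}

An injection $f\colon\omega\to\A$ is a \emph{limit point} of an infinite run if each finite initial segment of $f$ is extended by a position of the run. Deleting finitely many positions does not affect this. Hence, for a limit point $f$ of $(p_0,p_1,\dots)$,
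\begin{equation}\label{eq:chain}
\text{if $p_j\le_\beta p_{j+1}\le_\beta p_{j+2}\le_\beta\cdots$, then $p_j\le_\beta f$.}
\end{equation}

\begin{theorem}\label{thm:meta}
Let $1\le\beta\le\gamma\le\alpha$. For each $\gamma$-strategy $S$ there is a $\beta$-strategy $S^\beta$, with the same initial position, such that:
\begin{enumerate}
\item[(M1)] for every $n$, if $S$ is $n$-sound then so is $S^\beta$.
\end{enumerate}
If $S$ is sound, then each infinite run $\pi$ of $S^\beta$ has a \emph{lift} $\pi^*$, an infinite run of $S$, such that:
\begin{enumerate}
\item[(M2)] every position of $\pi^*$ is extended by a position of $\pi$;
\item[(M3)] $X_\gamma\oplus\pi$ computes $\pi^*$;
\item[(M4)] if $f$ is a limit point of $\pi^*$ and $h$ is an automorphism of $\A$, then $X_\beta\oplus\pi\oplus(h\circ f)$ computes $X_\gamma$.
\end{enumerate}
The strategy $S^\beta$ and indices for the reductions in \textup{(M3)} and \textup{(M4)} are found effectively from $\beta$, $\gamma$ and $S$ alone.
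\end{theorem}

By (M2), a limit point of $\pi^*$ is also a limit point of $\pi$.

\subsection{Removing one level}

\begin{lemma}\label{lem:step}
Theorem \ref{thm:meta} holds for $\beta=\xi$ and $\gamma=\xi+1$, uniformly for $1\le\xi<\alpha$.
\end{lemma}

\begin{proof}
Write $X=X_\xi$ and $W=C_\xi$, and regard the oracle of $S$ as $X\oplus W$. Let $(W_s)$ be an $X$-computable enumeration of $W$. By (T2), $X$ decides $\xi$-freeness and all other $\Pi^0_{2\xi+1}$ questions about $\A$. By (T1), $X_{\xi^-}$ decides $\le_\zeta$ for $\zeta\le\xi$. All of our requests will have level $\xi^-$.

We describe $S^\xi$ as an $X$-computable procedure which makes moves and receives replies. Its value on $(r_0,\dots,r_m)$ is the next move made after the replies $r_1,\dots,r_m$. We write $r$ for its current position. The procedure keeps an ordinal $\eps<\xi$ and a stack of positions satisfying, between stages,
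\begin{equation}\label{eq:stack}
p_0\le_\xi p_1\le_\xi\dots\le_\xi p_k\subseteq r .
\end{equation}
The stack is our current candidate for a run of $S$. Each entry other than $p_0$ carries a \emph{guess}, a finite binary string, which is \emph{correct} if it is an initial segment of $W$. Some entries are \emph{marked}. A marked entry $p_i$ has a \emph{base} $c$ with $p_{i-1}\subseteq c\subseteq p_i$, and contains the entries of a tuple which is $\xi$-free over $c$. In requests, $u$ ranges over positions of length $|r|$.

\medskip
\noindent\textit{Construction.}
\medskip

Initially $r=p_0$, the stack is $(p_0)$, and $\eps=0$. At stage $s$ there are two cases.

\textit{Case 1: some guess on the stack is not an initial segment of $W_s$.} Act as follows, and then remove the top entry $p_k$.
\begin{enumerate}
\item[(a)] If $p_k$ is unmarked, request $\{u:p_{k-1}\subseteq u,\ r\le_\eps u\}$.
\item[(b)] If $p_k$ is marked, with base $c$, request
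\[
\{u:c\subseteq u,\ r\le_\eps u,\ p_k\nleq_\xi u\}.
\]
Let $v$ be the initial segment of the reply of length $|p_k|$. As $p_k\nleq_\xi v$, we can find $\eps'<\xi$ and $\bd$ such that no $\be$ satisfies $v\bd\le_{\eps'}p_k\be$. Make the extension move naming the entries of $\bd$, and call its reply the \emph{lock} of $p_k$. Replace $\eps$ by $\max(\eps,\eps')$.
\end{enumerate}

\textit{Case 2: otherwise.} Run $S(p_0,\dots,p_k)$ for $s$ steps with oracle $X\oplus W_s$. Do nothing unless it halts and one of the following applies.
\begin{enumerate}
\item[(c)] The output is an exchange naming $p'$, and $p'\equiv_\xi p_k$. Request $\{u:p'\subseteq u,\ r\le_\eps u\}$, and push $p'$ onto the stack.
\item[(d)] The output is a request for $U$, of level at most $\xi$, and an $s$-step search finds $r'$ of length $|r|$ with $r\le_\xi r'$ and $r'\res|p_k|\in U$. Exchange $r$ for $r'$, and push $r'\res|p_k|$.
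\item[(e)] The output is an extension naming $F$. Let $c=r$, and find $\ba$ which is $\xi$-free over $c$. Make the extension move naming the elements of $F$ and the entries of $\ba$. Push the reply, marked, with base $c$.
\end{enumerate}
The guess of the new entry is $W_s\res\max(\ell,k+1)$, where $\ell$ is the use of the computation.

\medskip
\noindent\textit{End of construction.}
\medskip

Each action preserves \eqref{eq:stack}. Also, each entry is a reply to the output which caused it to be pushed, and if its guess is correct then that output is the true value of $S$. By induction along the stack, if $S$ is $k$-sound and the guesses of $p_1,\dots,p_k$ are correct, then $(p_0,\dots,p_k)$ is a run of $S$.

\begin{claim}
\textup{(M1)} holds.
\end{claim}

\begin{proof}
First, every move we make is a legal $\xi$-move, whatever $S$ is. In (d), $r\le_\xi r'$ gives $r\equiv_\zeta r'$ for all $\zeta<\xi$. For the requests, let $\zeta<\xi$ and $q\supseteq r$; we may assume $\zeta\ge\eps$. In (a) and (c) we have $p_{k-1}\le_\xi q$ and $p'\le_\xi q$ respectively, and \eqref{eq:back} gives the required position. In (b), $q$ extends $c$ and contains a tuple $\ba$, lying within $p_k$, which is $\xi$-free over $c$. Freeness gives $q'\supseteq c$ with $q\le_\zeta q'$ and $c\ba\nleq_\xi c\ba'$, where $\ba'$ is the part of $q'$ corresponding to $\ba$. Then $p_k\nleq_\xi q'$, as required.

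Now let $S$ be $n$-sound, and suppose that after $m<n$ moves we never move again. The searches in (b) and (e) always terminate, so there are infinitely many further stages, with $r$ and the stack constant. Each push costs a move, so $k\le m<n$. Case 1 never applies, so all the guesses are correct and the stack is a run of $S$. Therefore $S(p_0,\dots,p_k)$ is a legal $(\xi+1)$-move. For large $s$ we compute it correctly, and by its legality one of (c), (d), (e) applies. This is a contradiction.
\end{proof}

From now on $S$ is sound and $\pi$ is an infinite run of $S^\xi$. Call an entry \emph{permanent} if, once pushed, it is never removed.

\begin{claim}
The permanent entries form an infinite run $\pi^*$ of $S$ satisfying \textup{(M2)} and \textup{(M3)}.
\end{claim}

\begin{proof}
A correct guess agrees with $W_s$ from the stage at which it is made, and an incorrect one disagrees with $W_s$ for all large $s$. So an entry is permanent exactly when its guess and all guesses beneath it are correct.

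Suppose $p_0,\dots,p_k$ are permanent. They form a run, so $S(p_0,\dots,p_k)$ is a legal move, with some use $\ell$. Take a stage by which these entries are in place, this computation has converged, and $W\res\max(\ell,k+1)$ has settled. If from then on the stack is never just $(p_0,\dots,p_k)$, the entry above $p_k$ is permanent. Otherwise, as in the previous claim, an entry is eventually pushed onto $p_k$. Its guess is correct, so it is permanent.

Thus $\pi^*$ is an infinite run. It satisfies (M2) by \eqref{eq:stack}. For (M3), $X\oplus\pi$ can follow the construction, and $W$ decides which guesses are correct.
\end{proof}

\begin{claim}
Let $f$ be a limit point of $\pi^*$. A marked entry $p$ is permanent if and only if $p\le_\xi f$.
\end{claim}

\begin{proof}
If $p$ is permanent, apply \eqref{eq:chain} to $\pi^*$, which is a $\le_\xi$-chain. Otherwise $p$ is removed by (b). Let $v,\bd,\eps'$ be as chosen there, and let $w$ be the lock. From then on $\eps\ge\eps'$, so every later move takes its position $r$ to a reply $r'$ with $r\le_{\eps'}r'$. Since $f$ is a limit point of $\pi$, \eqref{eq:chain} gives $w\le_{\eps'}f$. If $p\le_\xi f$, then by \eqref{eq:back} there is $w'\supseteq p$ with
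\[
w\le_{\eps'}f\res|w|\le_{\eps'}w'.
\]
But $w$ extends $v$ and contains $\bd$. Selecting those entries gives $v\bd\le_{\eps'}p\be$ for some $\be$, contrary to the choice of $\bd$.
\end{proof}

For an automorphism $h$, we have $p\le_\xi f$ if and only if $p\le_\xi h\circ f$. So $X\oplus\pi\oplus(h\circ f)$ enumerates the permanent marked entries, together with their guesses. There are infinitely many of these, because the positions of $\pi^*$ have unbounded length and only marked entries increase the length. Their guesses are arbitrarily long initial segments of $W$. This proves (M4).
\end{proof}

\subsection{Passing through limits}

The limit step is modelled on the inverse limits in Martin's inductive proof of Borel determinacy \cite{Martin}. Its apparent circularity is resolved by (M1), which applies to strategies known to be sound for only finitely many moves.

\begin{proof}[Proof of Theorem \ref{thm:meta}]
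We use effective transfinite recursion on $\gamma$. If $\beta=\gamma$, take $S^\beta=S$ and $\pi^*=\pi$. If $\beta<\gamma=\xi+1$, take $S^\beta=(S^\xi)^\beta$, with $S^\xi$ from Lemma \ref{lem:step}, and lift twice. Then (M1)--(M3) are immediate. For (M4), $f$ is a limit point of the intermediate run, so we can compute in turn $X_\xi$, the intermediate run, and $X_{\xi+1}$.

Let $\gamma>\beta$ be a limit, and effectively choose $\beta=\gamma_0<\gamma_1<\cdots$ cofinal in $\gamma$. For a finite sequence $\rho$ of positions, say that $k$ is \emph{large for $\rho$} if $S(\rho)$ halts without consulting any $C_\zeta$ with $\zeta\ge\gamma_k$, and its output, if a request, has level below $\gamma_k$. If $S(\rho)$ is a legal $\gamma$-move, then all sufficiently large $k$ are large for $\rho$, and $X_{\gamma_k}$ can decide whether $k$ is large by running the computation. When it is, $S(\rho)$ is also a legal $\gamma_k$-move, with the same replies.

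By the recursion theorem, define $\gamma_k$-strategies $S_{k,\rho}$, starting at the last position of $\rho$, as follows.
\begin{enumerate}
\item[(i)] If $k$ is large for $\rho$, make the move $S(\rho)$, and after the reply $p$ continue as $(S_{k+1,\rho^\frown p})^{\gamma_k}$.
\item[(ii)] If not, act as $(S_{k+1,\rho})^{\gamma_k}$.
\end{enumerate}
Let $S^\beta=S_{0,(p_0)}$.

Suppose $S$ is $n$-sound. We show by induction on $j$ that $S_{k,\rho}$ is $j$-sound for all $k$ and all runs $\rho=(p_0,\dots,p_m)$ of $S$ with $m+j\le n$. This is vacuous for $j=0$. If $j>0$, then $S(\rho)$ is legal. When $k$ is large for $\rho$, the first move of $S_{k,\rho}$ is legal, and its continuation is $(j-1)$-sound by the induction hypothesis and (M1) for $\gamma_{k+1}$. So $S_{k,\rho}$ is $j$-sound. The finitely many other $k$ follow by downward induction, using (ii) and (M1) for $\gamma_{k+1}$. Taking $m=0$ and $j=n$ gives (M1) for $\gamma$.

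Now let $S$ be sound and let $\pi$ be an infinite run of $S^\beta$. We define finite runs $\rho_k$ of $S$ and infinite runs $\pi_k$ of $S_{k,\rho_k}$, starting from $\rho_0=(p_0)$ and $\pi_0=\pi$. If $k$ is large for $\rho_k$, obtain $\rho_{k+1}$ by appending the second position of $\pi_k$ to $\rho_k$, and obtain $\pi_k'$ by deleting the first position of $\pi_k$. Otherwise let $\rho_{k+1}=\rho_k$ and $\pi_k'=\pi_k$. In both cases $\pi_k'$ is a run of $(S_{k+1,\rho_{k+1}})^{\gamma_k}$. Let $\pi_{k+1}$ be its lift.

The sequence $(\rho_k)$ is not eventually constant, since almost all $k$ are large for any given run. So $\pi^*=\bigcup_k\rho_k$ is an infinite run of $S$. The recursion is effective in $X_\gamma\oplus\pi$, which gives (M3). A position appended at step $j$ occurs in $\pi_j$, and so by (M2) below $\gamma$ it is extended by a position of $\pi_k$ for each $k\le j$. This gives (M2), and shows that a limit point $f$ of $\pi^*$ is a limit point of every $\pi_k$.

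Finally, from $X_{\gamma_k}$, $\rho_k$, $\pi_k$ and $h\circ f$ we uniformly compute $\rho_{k+1}$ and $\pi_k'$, then $X_{\gamma_{k+1}}$ by (M4), and then $\pi_{k+1}$ by (M3). Hence $X_\beta\oplus\pi\oplus(h\circ f)$ computes $X_{\gamma_k}$ uniformly in $k$, and so computes $X_\gamma$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:tower}}\label{sec:proof}

Both lower bounds are instances of one coding theorem.

\begin{theorem}\label{thm:code}
Let $\A$ be a computable structure of Scott rank at least $\alpha$, and fix an adequate $\alpha$-tower over $D$. There is a $D$-computable copy $\B$ of $\A$ such that
\begin{enumerate}
\item $X_\alpha$ computes an isomorphism $\B\to\A$, and
\item $g\oplus D\ge_TX_\alpha$ for every isomorphism $g\colon\B\to\A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be the $\alpha$-strategy which starts at the empty position and, on $(p_0,\dots,p_n)$, makes the extension move naming $\{n\}$. It is sound, and so $S^1$ is sound. Every legal $1$-move at a position $r$ has a reply $r'$ with $r\le_0r'$, and $D$ can find one, since requests have level $0$. So there is a $D$-computable infinite run $\pi$ of $S^1$ which is a $\le_0$-chain.

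The positions of $\pi^*$ extend one another, and their union is a bijection $f\colon\omega\to\A$. Let $\B$ be the pullback of $\A$ along $f$. By (M2), $f$ is a limit point of $\pi$. The positions $r$ of $\pi$ therefore have unbounded length, and satisfy $r\le_0f$ by \eqref{eq:chain}. So $\pi$ computes the atomic diagram of $\B$, and $\B$ is $D$-computable. Now (1) follows from (M3), and (2) follows from (M4) applied to $h=g\circ f^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $D\in\mathbf d$ and the jump tower over $D$, which is adequate by Lemma \ref{lem:adequate}. Let $\B$ be any $D$-computable copy of $\A$. Then $R_0\le_TD$. By Lemma \ref{lem:upper}(1), (T2) and effective transfinite recursion, $R_\xi$ is co-c.e.\ in $X_\xi$, and so computable from $C_\xi=X_\xi'$, uniformly for $1\le\xi<\alpha$. By Lemma \ref{lem:upper}(2) and (T3), $X_\alpha\equiv_T\Delta^0_\alpha(D)$ computes an isomorphism between $\A$ and $\B$. Hence it computes one between any two $D$-computable copies. Theorem \ref{thm:code} provides a pair of copies for which every isomorphism, joined with $D$, computes $X_\alpha$.
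\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Given a $D$-computable copy $\B$, let $C_\xi$ be the complement of $R_\xi$ for $1\le\xi<\alpha$. By Lemma \ref{lem:upper}(1) this is an $\alpha$-tower over $D$, with $X_\alpha\equiv_TD\oplus R_{<\alpha}$. By parts (2) and (3) of that lemma, its degree is the degree of isomorphism of $\B$. Conversely, every $\alpha$-tower over $D$ is adequate, and so its degree is a degree of isomorphism by Theorem \ref{thm:code}.
\end{proof}

Since Theorem \ref{thm:code} needs no upper bound on the rank, a single oracle can be used to test the rank.

\begin{corollary}
Let $\A$ be any computable structure, let $\alpha\ge1$ be computable, and let $\mathbf d\ge\mathbf 0^{(\mu(\alpha+1))}$. Then $\A$ has Scott rank at most $\alpha$ if and only if any two $\mathbf d$-computable copies of $\A$ are $\Delta^0_\alpha(\mathbf d)$-isomorphic.
\end{corollary}

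\begin{proof}
If the rank is at most $\alpha$, use Theorem \ref{thm:main} and the monotonicity of $\mu$. Otherwise apply Theorem \ref{thm:code} to the jump tower of length $\alpha+1$.
\end{proof}

For $\alpha=1$ the corollary is known, with the better base $\mathbf 0''$ \cite{DHTM}.

\section{Optimality of the Bases}\label{sec:sharp}

We first need pairs of structures of rank at most $\beta$ whose isomorphism expresses a $\Pi^0_{2\beta}$ statement. Compression of this kind was developed in \cite{CGHT,HTunf,AGZ}. We give a direct construction, since we also need to control the isomorphisms. The device of even and odd finite sets is familiar from, for example, \cite{Turetsky}.

The \emph{sum} $\sum_jM_j$ of a family of structures is their disjoint union, with a new unary predicate for each summand. The \emph{bundle} $[M_j]_j$ of structures in a common language is their disjoint union, with a new equivalence relation whose classes are the $M_j$. Relativizing a formula to a summand, or to the class of a variable, does not raise its complexity.

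Two structures in the same language form a \emph{$\beta$-pair} if the orbits of each are $\Sigma_\beta$-definable without parameters, and either they are isomorphic or each satisfies a $\Sigma_\beta$ sentence false in the other. If every $(P_j,Q_j)$ is a $\beta$-pair, then so is $(\sum_jP_j,\sum_jQ_j)$. The two sums are isomorphic exactly when $P_j\cong Q_j$ for all $j$.

\begin{lemma}\label{lem:pairs}
Given $\beta\ge1$ and a $\Pi^0_{2\beta}$ statement $\theta$, we can effectively build a $\beta$-pair of computable structures $P=\sum_mP_m$ and $Q=\sum_mQ_m$ such that $P\cong Q$ if and only if $\theta$ holds. If $\beta=1$, the \emph{pieces} $P_m$ and $Q_m$ have only two unary predicates. If $\beta>1$, we can compute $\beta_m$ with $1\le\beta_m<\beta$ such that $\le_{\beta_m}$ is the orbit relation in $P_m$ and in $Q_m$.
\end{lemma}

\begin{proof}
We use effective transfinite recursion. If $\beta=1$, write $\theta$ as $\forall m\,\theta_m$ with $\theta_m$ a $\Sigma^0_1$ statement. Let $P_m$ and $Q_m$ be infinite sets, with one red point in $P_m$ and one blue point in $Q_m$. If $\theta_m$ is seen to hold, colour a fresh point of $P_m$ blue and a fresh point of $Q_m$ red.

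If $\beta$ is a limit, write $\theta$ as an effective conjunction of $\Pi^0_{2\beta_m}$ statements $\theta_m$ with $1\le\beta_m<\beta$, and let $(P_m,Q_m)$ be the $\beta_m$-pair for $\theta_m$. In these structures $\le_{\beta_m}$ is the orbit relation, by Karp's theorem.

Let $\beta=\eta+1$ with $\eta\ge1$. Write $\theta$ as $\forall m\exists j\,\theta_{mj}$ with $\theta_{mj}$ a $\Pi^0_{2\eta}$ statement, and let $(P_{mj},Q_{mj})$ be the $\eta$-pair for $\theta_{mj}$. Fix $m$. For finite $F\subseteq\omega$, let $M_F$ be the sum whose $j$th summand is $Q_{mj}$ for $j\in F$ and $P_{mj}$ for $j\notin F$. Put
\[
P_m=[M_F]_{|F|\text{ even}},\qquad Q_m=[M_F]_{|F|\text{ odd}},\qquad\beta_m=\eta .
\]
There is a $\Pi_\eta$ sentence $\chi_F$ which holds in $M_G$ exactly when $M_G\cong M_F$. Indeed, for each $j$ with $P_{mj}\ncong Q_{mj}$, a $\Pi_\eta$ sentence says which of the two is the $j$th summand of $M_F$, and we take the conjunction of these.

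If some $\theta_{mj}$ holds, then $M_F\cong M_{F\triangle\{j\}}$ for all $F$, and so $P_m\cong Q_m$. Otherwise the $M_F$ are pairwise non-isomorphic. The $\Sigma_\beta$ sentences saying that some class satisfies $\chi_\emptyset$, and that some class satisfies $\chi_{\{0\}}$, then distinguish $P_m$ from $Q_m$ in both directions.

The orbit of a tuple in either bundle is determined by which of its entries share a class and, for each class $M_F$ which it meets, by $\chi_F$ and the $\Sigma_\eta$ formula for the orbit of the part lying in that class. This is a $\Sigma_\beta$ definition. Moreover, if $\ba\le_\eta\ba'$, then the sentences $\chi_F$ pass from $\ba$ to $\ba'$ and the $\Sigma_\eta$ formulas pass from $\ba'$ to $\ba$. So the two tuples are automorphic.
\end{proof}

We now define the structure for Theorem \ref{thm:sharp}. Let $K=\Delta^0_{2\alpha}$. For $e=0,1$, let $V_e$ be the set of $i$ such that $\Phi_i^K(i)$ halts with output of parity $e$. These are disjoint $\Sigma^0_{2\alpha}$ sets with union $K'$ and with no $K$-computable separator. Let $(P_i^e,Q_i^e)$ be the $\alpha$-pair for the statement $i\notin V_e$. Writing $1$ for a one-point structure and $+$ for finite sums, put
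\begin{align*}
\A&=\sum_i\,[\,1+P_i^0+P_i^1,\ \ 1+Q_i^0+Q_i^1\,],\\
\B&=\sum_i\,[\,1+P_i^0+Q_i^1,\ \ 1+Q_i^0+P_i^1\,].
\end{align*}
Call the point $1$ of a class its \emph{root}. Let $x_i$ and $x_i'$ be the two roots in the $i$th summand of $\A$.

\begin{lemma}\label{lem:example}
The structures $\A$ and $\B$ are isomorphic, but not $K$-computably isomorphic. The orbits of $\A$ are $\Sigma_\alpha$-definable without parameters, and $\A$ has Scott rank $\alpha$.
\end{lemma}

\begin{proof}
If $i\notin V_1$, the classes of the $i$th summands can be matched in the displayed order. If $i\notin V_0$, they can be matched in the opposite order. So $\A\cong\B$. Only the first matching is possible if $i\in V_0$, and only the second if $i\in V_1$. Hence every isomorphism computes a separator.

The two classes in each summand of $\A$ form an $\alpha$-pair. So they are either interchangeable or identified by $\Sigma_\alpha$ sentences, and all orbits of $\A$ are $\Sigma_\alpha$-definable. If $\A$ had rank $\beta<\alpha$, then by Lemma \ref{lem:upper}(2), $\Delta^0_{2\beta+1}\le_TK$ would compute an isomorphism onto $\B$.
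\end{proof}

A degree PA over $K$ computes $K$ and a member of each nonempty $\Pi^0_1(K)$ subclass of $2^\omega$. By the cone avoidance theorem of Jockusch and Soare \cite{JSo}, a set computable from every degree PA over $K$ is computable from $K$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Let $D=\emptyset^{(\gamma)}$ with $\gamma<\mu(\alpha)$, so that $D\le_TK$. Let $\Cc$ be a $D$-computable copy of $\A$, and form the relations $R_\xi$ between $\A$ and $\Cc$.

We claim that $R_{<\alpha}\le_TK$ and that $R_\alpha$ is co-c.e.\ in $K$. If $\alpha=n$ is finite, then $R_0\le_TD\le_T\emptyset^{(n)}$. By Lemma \ref{lem:upper}(1) and induction, $R_\xi$ is co-c.e.\ in $\emptyset^{(n+\xi-1)}$ for $1\le\xi\le n$, and $K=\emptyset^{(2n-1)}$. If $\alpha$ is infinite, then $\gamma+2\alpha=2\alpha$, so $\Delta^0_{2\alpha}(D)\equiv_TK$. The claim follows because $R_\xi$ is uniformly $\Pi^0_{2\xi}(D)$.

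Let $\mathbf z$ be PA over $K$. For a root $y$ of $\Cc$, we have $(x_i,y)\in R_\alpha$ exactly when some isomorphism takes $x_i$ to $y$, by Lemma \ref{lem:example}. This holds for at least one of the two roots in the $i$th summand of $\Cc$. By the claim, $\mathbf z$ can choose such a root for every $i$. This matches the classes of $\A$ with isomorphic classes of $\Cc$, and hence the pieces of $\A$ with isomorphic pieces of $\Cc$.

Now $K$ uniformly computes an isomorphism between matched pieces $M$ and $M'$. If $\alpha=1$, go back and forth preserving colours. If $\alpha>1$, let $\beta_m$ be the ordinal attached to $M$ by Lemma \ref{lem:pairs}. For nonempty $\ba\in M$ and $\bb\in M'$,
\[
(\ba,\bb)\in R_{\beta_m}\iff(M,\ba)\cong(M',\bb).
\]
The forward implication follows from Karp's theorem and the choice of $\beta_m$, since a piece is quantifier-free definable from any of its elements. The converse holds because an isomorphism of matched pieces extends to the whole structure. So $R_{<\alpha}$ lets us go back and forth.

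Thus every degree PA over $K$ computes isomorphisms between all $D$-computable copies of $\A$. A degree of categoricity relative to $D$ would lie below all of these degrees, and so would be computable from $K$. This contradicts Lemma \ref{lem:example}.
\end{proof}

For the second part we show that degrees of isomorphism can exist throughout a cone only if its base enumerates the orbits.

\begin{lemma}\label{lem:baire}
Let $\mathcal M$ be a computable structure and $E$ a set. Suppose that, for every copy $\Cc$ of $\mathcal M$, there is a least degree among those of $g\oplus E$ for isomorphisms $g\colon\Cc\to\mathcal M$. Then for some position $c'$, the relation of being automorphic, on positions extending $c'$, is c.e.\ in $E$.
\end{lemma}

\begin{proof}
Let $G$ be the automorphism group of $\mathcal M$, and let $\Omega$ be the Polish space of bijections $\omega\to\mathcal M$. Write $N_c$ for the set of $f\in\Omega$ extending the position $c$. The isomorphisms onto $\mathcal M$ from its pullback along $f$ form the closed set $Gf$. Let $Y_{e,c}$ be the set of $f\in N_c$ such that, for some $f_0\in Gf$, the set
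\[
\{f'\in Gf\cap N_c:\Phi_e^{f'\oplus E}=f_0\}
\]
is dense in $Gf\cap N_c$.

By hypothesis, each $Gf$ has a member $f_0$ computable from $f'\oplus E$ for all $f'\in Gf$. By the Baire category theorem in $Gf$, there are $e$ and $c$ with $\emptyset\ne Gf\cap N_c\subseteq Y_{e,c}$. So $\Omega$ is covered by the sets $h^{-1}Y_{e,c}$, where $h$ ranges over a countable dense subset of $G$. By the Baire category theorem in $\Omega$, some $Y_{e,c}$ is dense in some $N_{c'}$ with $c'\supseteq c$.

For a position $a\supseteq c'$, let $O(a)$ be the set of tuples of length $|a|$ which occur as $\Phi_e^{p\oplus E}\res|a|$ for a position $p\supseteq a$. These sets are uniformly c.e.\ in $E$. It suffices to show that $a,a'\supseteq c'$ are automorphic exactly when $O(a)\cap O(a')\ne\emptyset$.

Suppose $p\supseteq a$ gives a member of $O(a)$. Extend $p$ to some $f\in Y_{e,c}$, with associated $f_0$. By density, some $f'\in Gf$ extending $p$ has $\Phi_e^{f'\oplus E}=f_0$. So the member is $f_0\res|a|$, which is automorphic to $f\res|a|=a$. This gives one direction. Conversely, let $a$ and $a'$ be automorphic, and extend $a$ to $f\in Y_{e,c}$, with associated $f_0$. Then $Gf$ meets both $N_a$ and $N_{a'}$, so by density $f_0\res|a|\in O(a)\cap O(a')$.
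\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let $E\in\mathbf e$. Every copy $\Cc$ of $\A$ has a degree of isomorphism relative to $E\oplus\Cc$. Since each isomorphism $\Cc\to\A$ computes $\Cc$, Lemma \ref{lem:baire} applies and gives a position $c'$. For all but finitely many $i$, $c'$ avoids the $i$th summand, and then $c'x_i$ and $c'x_i'$ are automorphic exactly when $i\notin V_0\cup V_1=K'$. So the complement of $K'$ is c.e.\ in $E$. Both $K$ and its complement are many-one reducible to that set, so $K\le_TE$. Then $K'$ is also c.e.\ in $E$, and hence $E$ computes $K'\equiv_T\Delta^0_{2\alpha+1}$.
\end{proof}

\end{document}
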